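# The Kanunnikov–Vassilieva recurrence from the definition of Jack functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanunnikov and Vassilieva proved a recurrence for the Jack connection coefficients $a^\lambda_{n,n}$ and deduced the Matchings-Jack conjecture for these coefficients. We give a short proof that uses nothing about Jack functions beyond their definition. After one Gram–Schmidt orthogonalisation, the recurrence becomes the square of an identity between scalars.

## 1. Statements and previous work

All our identities are identities of rational functions of $\alpha$, so we may take $\alpha$ to be a positive transcendental number. Put $\beta=\alpha-1$. Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(\alpha)$, with the positive definite scalar product
$$\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}\,\alpha^{\ell(\lambda)}z_\lambda .$$
The adjoint of multiplication by $p_r$ is $p_r^\perp=\alpha r\,\partial/\partial p_r$.

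Order the partitions of $n$ lexicographically. The Jack functions $J_\gamma$, $\gamma\vdash n$, are determined by three conditions [St; Mac, VI.10]:

- they are pairwise orthogonal;
- $J_\gamma\in\operatorname{span}\{m_\sigma:\sigma\le\gamma\}$;
- $[p_1^n]J_\gamma=1$, or equivalently $[m_{1^n}]J_\gamma=n!$.

The Jack connection coefficients of Goulden and Jackson [GJ] are defined by
$$\sum_{\lambda,\mu,\nu\vdash n}\frac{a^\lambda_{\mu,\nu}}{\alpha^{\ell(\lambda)}z_\lambda}\,p_\lambda\otimes p_\mu\otimes p_\nu=\sum_{\gamma\vdash n}\frac{J_\gamma\otimes J_\gamma\otimes J_\gamma}{\langle J_\gamma,J_\gamma\rangle}.$$
In indices we write $n$ for the partition $(n)$.

For $\gamma\vdash n\ge1$ put $t_\gamma=[p_n]J_\gamma$, and define a linear map $T$ by $TJ_\gamma=t_\gamma J_\gamma$. Pairing the first tensor factor above with $p_\lambda$ gives
$$a^\lambda_{n,\nu}=[p_\nu]\,Tp_\lambda. \tag{1}$$

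### The theorems

We follow the notation and numbering of the arXiv version of [KV]. Starting from a partition $\lambda$:

- $\lambda_{\downarrow(k)}$ replaces a part $k$ by $k-1$;
- $\lambda_{\downarrow(k,l)}$ replaces two parts $k,l$ by $k+l-1$;
- $\lambda^{\uparrow(k,l)}$ replaces a part $k+l+1$ by two parts $k,l$.

For $n\ge1$, $\lambda\vdash n+1$, $\nu\vdash n$ and $1\le i\le\ell(\lambda)$, put
$$R_i(\lambda,\nu)=\beta(\lambda_i-1)\,a_{n,\nu}^{\lambda_{\downarrow(\lambda_i)}}+\sum_{d=1}^{\lambda_i-2}a_{n,\nu}^{\lambda^{\uparrow(\lambda_i-1-d,d)}}+\alpha\sum_{j\ne i}\lambda_j\,a_{n,\nu}^{\lambda_{\downarrow(\lambda_i,\lambda_j)}}.$$

**Theorem 1.** *Let $\nu^{\uparrow(i-1)}$ be $\nu$ with a part $i-1$ replaced by $i$. Then*
$$\sum_{i\ge2:\ m_{i-1}(\nu)\neq0} i\,(m_i(\nu)+1)\,a^\lambda_{n+1,\nu^{\uparrow(i-1)}}=\sum_{i=1}^{\ell(\lambda)}\lambda_i\,R_i(\lambda,\nu).$$

**Theorem 2 (the recurrence).** *For every $i\in\{1,\dots,\ell(\lambda)\}$,*
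$$a^\lambda_{n+1,n+1}=R_i(\lambda,(n)).$$

For $\lambda\vdash n$, a *$\lambda$-graph* consists of a gray and a black perfect matching on $2n$ vertices whose union has cycles of lengths $2\lambda_1,2\lambda_2,\dots$. It comes with a division of the vertices into two classes (hatted and unhatted) such that every edge joins the two classes.

A perfect matching $\delta$ of these vertices is *good* if its union with each of the two coloured matchings is a single cycle. It is *bipartite* if each of its edges joins the two classes.

**Theorem 3 (Matchings-Jack conjecture for $\mu=\nu=(n)$).** *For every $\lambda$-graph with $\lambda\vdash n$, there is a function $\mathrm{wt}$ from its good matchings to $\{0,\dots,n-1\}$ that vanishes exactly on the bipartite ones and satisfies*
$$a^\lambda_{n,n}=\sum_{\delta\text{ good}}\beta^{\mathrm{wt}(\delta)}.$$
*Moreover, $[\beta^{n-1}]\,a^\lambda_{n,n}=(n-1)!$.*

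### Previous proofs

Kanunnikov and Vassilieva [KV] derive Theorem 1 from Lassalle's Pieri and binomial formulas, Stanley's content formulas, and the computation of a double commutator with the Laplace–Beltrami operator. This gives only a weighted sum of the $R_i$. To reach Theorem 2, they show that $R_i(\lambda,(n))$ is independent of $i$, using a second set of commutation identities and an induction. Theorem 3 then follows by deleting an edge.

More general theories give two other routes.

1. Chapuy and Dołęga [CD] proved differential equations for a large family of Jack series, again using the Pieri rule and commutator identities. From their theorem, Ben Dali [BD] deduced the Matchings-Jack conjecture for marginal sums, which includes the case of Theorem 3. Bonzom, Chapuy and Dołęga [BCD, §2 and Appendix A] recover Virasoro constraints from their weighted sum by commutation relations and induction. Theorem 2 is one coefficient of the constraints for bipartite maps.

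2. The same constraints arise by integration by parts in the Laguerre beta-ensemble [AvM]. One must then identify that integral with the Jack series. This takes a Selberg-type integral of Jack polynomials [Ka], or the differential equation of the first route.

To my knowledge the general Matchings-Jack conjecture remains open; see [Mo].

### What is new

The contribution is the proof. It uses no Pieri rule, Laplace–Beltrami operator, commutator or integral, and it quotes no evaluation formula. Theorem 2 is obtained directly for each $i$, so the step proving independence of $i$ disappears.

The objects used are known. The operator $L$ below is the Lax operator of Nazarov and Sklyanin [NS], and it also appears in [CD]. Sergeev and Veselov [SV] interpreted it as a Dunkl operator. Its eigenbasis was described by Mickler and Moll [MM], whose proof rests on the main theorems of [NS], and was studied further in [Mi].

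I assume none of these results. What is needed is proved in Section 3, by combining self-adjointness with triangularity as in [Mac, VI.4] and [Op]. The order on pairs of partitions is modelled on the one used for Jack superpolynomials [DLM]. The observation that makes the argument short is that *two pairs with the same eigenvalue are always comparable*.

The deduction of Theorem 3 from Theorem 2 is that of [KV], included for completeness. An appendix derives their supplementary Theorem 4 from the same lemma.

## 2. Three operators

Regard $\Lambda$ as the symmetric functions in variables $w,x_1,x_2,\dots$, so that $p_r=w^r+\sum_jx_j^r$. Let $V=\Lambda[w]$, and let $V_n$ be its part of degree $n$. Equivalently, $V$ consists of the polynomials in $w$ whose coefficients are symmetric functions of $x=(x_1,x_2,\dots)$. It has the two bases $\{w^kp_\mu\}$ and $\{w^km_\mu(x)\}$.

Extend the scalar product to $V$ by $\langle w^kf,w^lh\rangle=\delta_{kl}\langle f,h\rangle$ for $f,h\in\Lambda$. Define $A,B:V\to\Lambda$ and $L:V\to V$ as follows, for $f\in\Lambda$:
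$$A(w^kf)=\delta_{k0}\,f,\qquad B(w^kf)=p_{k+1}f,$$
$$L(w^kf)=\beta k\,w^kf+\sum_{r=1}^kw^{k-r}p_rf+\sum_{r\ge1}w^{k+r}p_r^\perp f. \tag{2}$$
The operator $L$ preserves degree. It is self-adjoint, because the two sums in (2) define mutually adjoint operators. Also
$$AL(w^kf)=p_kf\quad(k\ge1),\qquad ALf=0. \tag{3}$$

Let $\partial$ be the derivative in $w$ with the $x_j$ fixed. By the chain rule, $\alpha\,\partial f=\sum_{r\ge1} w^{r-1}p_r^\perp f$ for $f\in\Lambda$. Hence
$$\langle Ag,f\rangle=\langle g,f\rangle,\qquad \langle Bg,f\rangle=\alpha\langle g,\partial f\rangle\qquad(g\in V,\ f\in\Lambda). \tag{4}$$

Let $s_j$ exchange $w$ and $x_j$. Then
$$Bg=wg+\sum_js_j(wg),\qquad Lg=\alpha w\,\partial g+\sum_j x_j\,\frac{g-s_jg}{w-x_j}. \tag{5}$$
The $j$-th summands are divisible by $x_j$, so these sums make sense coefficientwise. To check (5), take $g=w^kf$ with $f\in\Lambda$. The first formula is immediate, and the second follows from
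$$\alpha w\,\partial g=\alpha k\,w^kf+\sum_{r\ge1}w^{k+r}p_r^\perp f,\qquad \sum_jx_j\frac{w^k-x_j^k}{w-x_j}=\sum_{r=1}^kw^{k-r}p_r-kw^k .$$

## 3. The key lemma

The *shape* of a monomial $u$ in $w,x_1,x_2,\dots$ is the partition formed by its exponents. The *type* of $u$ is the pair
$$e=(\gamma,\rho)=(\text{shape of }u,\ \text{shape of }wu).$$

Suppose that $w$ has exponent $k$ in $u$, and that exactly $h$ of the $x_j$ have exponent greater than $k$. Then $\rho$ is $\gamma$ with one box added, in row $h+1$ and column $k+1$. Let
$$c_e=\alpha k-h$$
be the *content* of this box.

The type determines $k$, and hence also the partition $\mu$ formed by the exponents of the $x_j$. So the sum of all monomials of type $e$ is $M_e=w^km_\mu(x)$. The $M_e$ with $\gamma\vdash n$ form a basis of $V_n$. Partially order these types by
$$(\gamma',\rho')\le(\gamma,\rho)\iff\gamma'\le\gamma\ \text{ and }\ \rho'\le\rho .$$

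**Lemma.** *For $n\ge1$, the space $V_n$ has an orthogonal basis $(E_e)$, indexed by the types $e=(\gamma,\rho)$, such that for some scalars $\kappa_e$,*
$$LE_e=c_eE_e,\qquad AE_e=\kappa_eJ_\gamma,\qquad BE_e=\kappa_eJ_\rho .$$
*If $\kappa_e\neq0$, then $t_\rho=c_e\,t_\gamma$.*

*Proof.* **Step 1: $L$ is triangular.** Apply (5) to a monomial $u$ of type $e$ in which $w$ and $x_j$ have exponents $k$ and $m$. The $j$-th summand leaves the other variables alone and replaces $w^kx_j^m$ by
$$x_j\,\frac{w^kx_j^m-w^mx_j^k}{w-x_j}=\operatorname{sgn}(k-m)\sum_{\min(k,m)\le q<\max(k,m)}w^q\,x_j^{k+m-q}.$$

In each term, $q$ lies weakly between $k$ and $m$, and $q+1$ lies weakly between $k+1$ and $m$. Replacing two exponents by two that lie between them and have the same sum cannot increase a shape. Applying this to both $u$ and $wu$, we see that every term has type $\le e$.

A term has type exactly $e$ only if $q=k$. Such a term occurs precisely when $m>k$, and it equals $-u$. Since $\alpha w\,\partial u=\alpha k\,u$, we obtain
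$$LM_e\in c_eM_e+U_e,\qquad\text{where }U_e=\operatorname{span}\{M_{e'}:e'<e\}.$$

**Step 2: Gram–Schmidt.** Let $E_e$ be $M_e$ minus its orthogonal projection on $U_e$. The $E_e$ form a basis, unitriangular with respect to the $M_e$.

By Step 1, $L$ preserves $U_e$, and $(L-c_e)E_e$ lies in $U_e$. Since $L$ is self-adjoint and $E_e\perp U_e$, this vector is also orthogonal to $U_e$. Hence $LE_e=c_eE_e$.

Now take distinct types $e=(\gamma,\rho)$ and $e'=(\gamma',\rho')$. If $c_e\ne c_{e'}$, then $E_e\perp E_{e'}$ by self-adjointness.

If $c_e=c_{e'}$, the two added boxes coincide, because $\alpha$ is irrational. Then $\rho-\rho'=\gamma-\gamma'$ as vectors, so $e$ and $e'$ are comparable, say $e'<e$. Thus $E_{e'}\in U_e$, and again $E_e\perp E_{e'}$.

So the basis is orthogonal. As $M_{e'}$ is a combination of the $E_{e''}$ with $e''\le e'$, it follows that
$$\langle E_e,M_{e'}\rangle=0\quad\text{unless }e\le e'. \tag{6}$$

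**Step 3: the Jack functions appear.** The function $Ag$ is the unique element of $\Lambda$ that agrees with $g$ at $w=0$, so $AM_e$ is $m_\gamma$ or $0$. By (5), the symmetric function $BM_e$ contains only monomials of shape $\rho$, so it is a multiple of $m_\rho$. Therefore
$$AE_e\in\operatorname{span}\{m_\sigma:\sigma\le\gamma\},\qquad BE_e\in\operatorname{span}\{m_\sigma:\sigma\le\rho\}.$$

All monomials of $m_\sigma$ have types of the form $(\sigma,\cdot)$, and all monomials of $\partial m_\sigma$ have types of the form $(\cdot,\sigma)$. So (4) and (6) give
$$\langle AE_e,m_\sigma\rangle=0\quad(\sigma<\gamma),\qquad\langle BE_e,m_\sigma\rangle=0\quad(\sigma<\rho).$$
By the definition of Jack functions, $AE_e$ is a multiple of $J_\gamma$ and $BE_e$ is a multiple of $J_\rho$.

**Step 4: two coefficients.** For every $g\in V_n$,
$$[p_1^{n+1}]\,Bg=[p_1^n]\,Ag,\qquad [p_{n+1}]\,Bg=[p_n]\,ALg .$$
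Indeed, expand $g$ in the basis $\{w^kp_\mu\}$. Both sides of the first identity are the coefficient of $p_1^n$. By (3), both sides of the second are the coefficient of $w^n$.

Take $g=E_e$. The first identity shows that the two multiples in Step 3 have the same factor $\kappa_e$. The second then reads $\kappa_et_\rho=\kappa_ec_et_\gamma$. ∎

## 4. Proofs of Theorems 1 and 2

Fix $\lambda\vdash n+1$ and $i$. Put $k=\lambda_i-1$, let $\mu$ be $\lambda$ with the part $\lambda_i$ removed, and set $g_i=w^kp_\mu\in V_n$. Then $Bg_i=p_\lambda$. Applying (2) and then (3) gives
$$AL^2g_i=\beta k\,p_kp_\mu+\sum_{d=1}^{k-1}p_{k-d}\,p_d\,p_\mu+\alpha\sum_j\mu_j\,p_{k+\mu_j}\,p_{\mu\setminus\mu_j},$$
where the first term is absent if $k=0$. By (1), this says
$$R_i(\lambda,\nu)=[p_\nu]\,TAL^2g_i. \tag{7}$$

**Proof of Theorem 2.** We claim that
$$[p_{n+1}]\,TBg=[p_n]\,TAL^2g\qquad\text{for all }g\in V_n .$$
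It suffices to take $g=E_e$. The two sides are then $\kappa_e\,t_\rho^2$ and $\kappa_e\,(c_et_\gamma)^2$, which are equal by the Lemma. Now take $g=g_i$ and use (1) and (7). ∎

**Proof of Theorem 1.** Let $\rho\vdash n+1$. By (4) and the Lemma, $\partial J_\rho$ is orthogonal to $E_e$ unless the second component of $e$ is $\rho$. So $\partial J_\rho=\sum_{e=(\gamma,\rho)}y_eE_e$ for some scalars $y_e$, and
$$AL\,\partial\,TJ_\rho=\sum_ey_e\kappa_e\,c_e\,t_\rho\,J_\gamma=\sum_ey_e\kappa_e\,c_e^2\,t_\gamma\,J_\gamma=TAL^2\,\partial J_\rho .$$
By linearity, $AL\,\partial\,Tp_\lambda=TAL^2\,\partial p_\lambda$. We take the coefficient of $p_\nu$ on each side.

Since $\partial p_\lambda=\sum_i\lambda_ig_i$, the right side gives $\sum_i\lambda_iR_i(\lambda,\nu)$ by (7). On the left, (1) and (3) give
$$Tp_\lambda=\sum_\sigma a^\lambda_{n+1,\sigma}\,p_\sigma,\qquad AL\,\partial p_\sigma=\sum_{i\ge2}i\,m_i(\sigma)\,p_{\sigma_{\downarrow(i)}}.$$
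Finally, $\sigma_{\downarrow(i)}=\nu$ means that $\sigma=\nu^{\uparrow(i-1)}$, and then $m_i(\sigma)=m_i(\nu)+1$. ∎

## 5. Proof of Theorem 3

We use induction on $|\lambda|$. For $\lambda=(1)$ we have $a^{1}_{1,1}=1$, and the only matching is good and bipartite. Give it weight $0$.

Let $G$ be a $\lambda$-graph with $\lambda\vdash n+1\ge2$. Write its first cycle as $u=u_0,u_1,\dots,u_{2\lambda_1-1}$, with $u_0u_1$ gray. A good matching pairs $u$ with a vertex $v$ not adjacent to $u$.

For each such $v$, form $G_v$ as follows: delete $u$ and $v$, join their two gray neighbours by a gray edge, and join their two black neighbours by a black edge. In the union of either colour with a matching $\delta\ni uv$, this replaces a path of three edges by one edge. Hence $\delta\mapsto\delta'=\delta\setminus\{uv\}$ is a bijection from the good matchings of $G$ containing $uv$ to the good matchings of $G_v$.

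The possibilities for $v$ are as follows.

| Position of $v$ | Class of $v$ relative to $u$ | Partition of $G_v$ |
|---|---|---|
| $u_{2d}$, $1\le d\le\lambda_1-1$ | same | $\lambda_{\downarrow(\lambda_1)}$ |
| $u_{2d+1}$, $1\le d\le\lambda_1-2$ | opposite | $\lambda^{\uparrow(\lambda_1-1-d,d)}$ |
| on cycle $j\ne1$ | $\lambda_j$ same, $\lambda_j$ opposite | $\lambda_{\downarrow(\lambda_1,\lambda_j)}$ |

If $u$ and $v$ are in opposite classes, then $G_v$ inherits valid classes from $G$, and $\delta$ is bipartite if and only if $\delta'$ is. In this case put $\mathrm{wt}(\delta)=\mathrm{wt}(\delta')$.

If they are in the same class, then $\delta$ is not bipartite. In this case fix any valid classes on $G_v$ and put $\mathrm{wt}(\delta)=\mathrm{wt}(\delta')+1$.

By induction, $\mathrm{wt}$ takes values in $\{0,\dots,n\}$ and vanishes exactly on the bipartite matchings. Since $\beta+1=\alpha$, the three rows of the table contribute the three terms of $R_1(\lambda,(n))$ to $\sum_\delta\beta^{\mathrm{wt}(\delta)}$. By Theorem 2, this sum is $a^\lambda_{n+1,n+1}$.

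Finally, $\mathrm{wt}(\delta)=n$ exactly when $v$ is one of the $n$ other vertices in the class of $u$ and $\mathrm{wt}(\delta')=n-1$. There are $n\cdot(n-1)!=n!$ such matchings. ∎

## Appendix. Theorem 4 of [KV]

Nothing above depends on this appendix. The statement concerns the Laplace–Beltrami operator
$$D=\frac\beta2\sum_i i(i-1)p_i\frac{\partial}{\partial p_i}+\frac\alpha2\sum_{i,j}ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}+\frac12\sum_{i,j}(i+j)p_ip_j\frac{\partial}{\partial p_{i+j}}.$$
Here we use one classical fact [St]: $DJ_\gamma=d_\gamma J_\gamma$, where $d_\gamma=[p_2p_1^{n-2}]J_\gamma$ is the sum of the contents of the boxes of $\gamma\vdash n$.

Put $\Delta_0=p_1/\alpha$ and $\Delta_l=[D,\Delta_{l-1}]$. For $l,r\ge0$, the quantities $Q_\lambda=|C_\lambda|\,a_\lambda^{l,r}$ of [KV] are defined by
$$\sum_{\lambda\vdash n}\alpha^{-\ell(\lambda)}Q_\lambda\,p_\lambda=n!\sum_{\gamma\vdash n}\frac{t_\gamma^{\,l}\,d_\gamma^{\,r}\,J_\gamma}{\langle J_\gamma,J_\gamma\rangle}. \tag{8}$$

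**Theorem 4.** *The sum (8) equals $D^r\Delta_l^{n-1}(p_1/\alpha)$. For $l\ge2$, put $N=(n-1)(l-1)+r$. Then $Q_\lambda\in\mathbb Z[\alpha]$, $\deg Q_\lambda\le N$, and*
$$Q_\lambda(\alpha)=(-\alpha)^{N+\ell(\lambda)-1}Q_\lambda(1/\alpha).$$

*Proof.* Since $\langle(p_1/\alpha)^n,J_\gamma\rangle=n!$, the sum (8) is $D^rT^l\big((p_1/\alpha)^n\big)$.

By (4) and the Lemma, $J_\gamma=\sum_{e=(\gamma,\rho)}y_eE_e$ for some scalars $y_e$. Hence $p_1J_\gamma=BJ_\gamma=\sum_e y_e\kappa_eJ_\rho$. As $d_\rho-d_\gamma=c_e$, we get
$$\Delta_lT^lJ_\gamma=\alpha^{-1}\sum_ey_e\kappa_e\,(c_et_\gamma)^lJ_\rho=T^l(p_1J_\gamma/\alpha).$$
Iterating from $Tp_1=p_1$ proves the first claim.

The operators $D$ and $\Delta_1=\sum_i i\,p_{i+1}\,\partial/\partial p_i$ preserve $\mathbb Z[\alpha][p_1,p_2,\dots]$. So for $l\geq2$, the function $F=D^r\Delta_l^{n-1}p_1$ has coefficients $f_\lambda=[p_\lambda]F\in\mathbb Z[\alpha]$, and $Q_\lambda=\alpha^{\ell(\lambda)-1}f_\lambda$.

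Let $\omega$ be the ring automorphism with $\alpha\mapsto1/\alpha$ and $p_i\mapsto-p_i/\alpha$. The formulas for $D$ and $\Delta_1$ give $\omega D=-\alpha^{-1}D\omega$ and $\omega\Delta_1=\Delta_1\omega$. Hence $\omega F=(-\alpha)^{-N-1}F$, that is,
$$f_\lambda(\alpha)=(-\alpha)^{N+1-\ell(\lambda)}f_\lambda(1/\alpha).$$
This is the stated symmetry. It also forces $\deg f_\lambda\le N+1-\ell(\lambda)$, so $\deg Q_\lambda\le N$. ∎
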